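# Isotropy-pattern solitons and the shape transition in two-dimensional anisotropic dipolar lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the patterns of solitons in a dipolar Bose–Einstein condensate held in a deep two-dimensional lattice, with hopping rates $C_H$ along the dipoles and $C_V$ across them. Isotropy-pattern solitons (IPSs) have been observed numerically in this system, on an empirical line in the plane of $C_V$ and the norm $P$. We prove that exact IPSs exist. One family branches from the Townes soliton at $C_V=C_H$ and keeps its shape for all times under small perturbations. A second family consists of narrow ground states at an explicit hopping ratio. Without contact interaction, we follow the ground state over all $C_V$ for every $P>3.886\,C_H$. It changes from horizontally to vertically elongated at a value of $C_V$ lying between two constant multiples of $P$. It ceases to exist exactly at $C_V=P^2/(c^2C_H)$, where $c=1.2953\ldots$ is given in closed form by the Townes norm and a lattice sum.

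## I. Introduction

Dipole–dipole interactions give Bose–Einstein condensates a nonlinearity that is both nonlocal and anisotropic [1]. Variational calculations and simulations indicate that it stabilizes two-dimensional (2D) bright solitons, for an inverted sign of the interaction [2] and for dipoles lying in the plane [3]. Rigorous results on the quasi-2D continuum equations are given in Ref. [4].

A deep optical lattice turns the condensate into a discrete system. Its 2D dipolar solitons were computed in Ref. [5], and unequal hopping rates with a local nonlinearity were studied in Ref. [6]. Chen *et al.* [7] combined the two anisotropies and found numerically that they can cancel, leaving an IPS. For $C_H=1$ they fitted the IPS locus by $C_V=0.548P+0.236$ in the absence of contact interaction. At $P=5$, with contact strength $\sigma$, their fit was $C_V=2.989-0.637\sigma$.

The rigorous theory of lattice solitons mostly concerns local nonlinearities. It includes excitation thresholds [8,9], their extension to long-range hopping [10], and bifurcation from the continuum [11,12]. To our knowledge, it provides neither the existence of an IPS nor a law for the shape of the solitons of Ref. [7].

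In this work we prove such results. The model and the main tools are given in Sec. II. Section III establishes a linear law for the change of shape and the exact end point of the ground-state family. Exact IPSs are constructed in Sec. IV, and the role of the contact nonlinearity is treated in Sec. V. Section VI concludes and lists what remains open.

## II. The model

### A. Equation and interaction kernel

The discrete Gross–Pitaevskii equation of Ref. [7] is

$$i\partial_t\psi=-\tfrac{C_H}{2}\Delta_1\psi-\tfrac{C_V}{2}\Delta_2\psi+\sigma|\psi|^2\psi+(f*|\psi|^2)\psi,\qquad f(m,n)=\frac{n^2-2m^2}{(m^2+n^2)^{5/2}},\tag{1}$$

on $\mathbb Z^2$, with $f(0,0)=0$ and $C_H,C_V>0$. Here $\nabla_j$ and $\Delta_j$ are first and second differences in $m$ ($j=1$) and $n$ ($j=2$). Since $f$ is summable, the flow is global on $\ell^2$. With $\rho=|\psi|^2$, it conserves $P=\sum\rho$ and the energy $E$, where

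$$2E=C_HT_1+C_VT_2-W,\qquad T_j=\sum|\nabla_j\psi|^2,\qquad W=-\sum\rho\,(\sigma\rho+f*\rho).\tag{2}$$

Solitons have the form $\psi=\phi e^{-i\mu t}$. Their shape is measured, as in Ref. [7], by

$$\varepsilon=\frac{D_{\rm hor}-D_{\rm vert}}{D_{\rm hor}+D_{\rm vert}},\qquad D_{\rm hor}=\frac{(\sum_m\rho_{m0})^2}{\sum_m\rho_{m0}^2},\qquad D_{\rm vert}=\frac{(\sum_n\rho_{0n})^2}{\sum_n\rho_{0n}^2}.\tag{3}$$

For a ground state, the origin is any site of maximal density. In Sec. IV it is the center of symmetry. An IPS is a soliton with $\varepsilon=0$.

For $k\in[-\pi,\pi]^2$ write $x=\sin^2(k_1/2)$, $y=\sin^2(k_2/2)$ and $\langle a\rangle_\rho=\int a(k)|\hat\rho(k)|^2\,d^2k/(2\pi)^2$. Symmetry and the classical square-lattice sum give

$$g_0:=-\sum f=\tfrac12{\sum}'(m^2+n^2)^{-3/2}=2\zeta(3/2)\beta(3/2)=4.5168\ldots,$$

where $\beta$ is Dirichlet's beta function. Put $G=\hat f+g_0$ and $g=g_0-\sigma$, so that $W=\langle g-G\rangle_\rho$. We assume $g>0$ throughout. The letters $c,C$ denote positive constants that may change from line to line.

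**Lemma 1.** *We have $|G(k)|\le C|k|$, and $h^{-1}G(hk)\to2\pi k_1^2/|k|$ locally uniformly as $h\to0^+$. Moreover,*

$$G\ge x\,[8.6(1-y)+5.8y]-0.6y,\tag{4}$$

$$G\ge x\,[4.52(1-y)+5.8y]-0.6y+1.15(1-y)\,k_1^2/|k|.\tag{5}$$

*Proof.* The first bound follows from $G(k)=\sum f(\mathbf r)(\cos k\cdot\mathbf r-1)$ and $|f|\le2|\mathbf r|^{-3}$. The quotient $h^{-1}G(hk)$ is a Riemann sum for $\int f(\mathbf r)(\cos k\cdot\mathbf r-1)\,d^2\mathbf r=2\pi k_1^2/|k|$.

We have $f=-\partial_m^2(m^2+n^2)^{-1/2}$. Poisson summation along a row $n\ge1$ therefore gives $w_n:=\sum_mf(m,n)=16\pi^2\sum_{j\ge1}j^2K_0(2\pi jn)$, where $K_0$ is the Bessel function. Since $K_0(z)\le\sqrt{\pi/2z}\,e^{-z}$,

$$G(0,k_2)=-4\sum_{n\ge1}w_n\sin^2\frac{nk_2}{2}\ge-32\pi^2y\sum_{j,n\ge1}(jn)^{3/2}e^{-2\pi jn}\ge-0.6y .$$

Poisson summation along a column $m\ge1$ gives

$$J_m:=-\sum_nf(m,n)e^{-ink_2}=\frac2{m^2}\sum_{j\in\mathbb Z}\chi(m|k_2+2\pi j|),\qquad \chi(z)=\int_z^\infty\frac{u^2e^{-u}\,du}{\sqrt{u^2-z^2}}\ge(1+z)e^{-z}.$$

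Hence $G=G(0,k_2)+\sum_{m\ge1}4J_m\sin^2(mk_1/2)$, and every term of this sum is nonnegative.

For $n\ge2$ we have $0<f(1,n)<n^{-3}$. Keeping $n=2,3,4$ exactly gives $\sum_{n\ge2}f(1,n)<0.095$. Thus $J_1\ge1.81+2^{-3/2}\cos k_2$, so $4J_1\ge8.6(1-y)+5.8y$. This proves (4).

For (5), put $p=|k|$ and $\operatorname{sinc}z=\sin z/z$. Since $4.08x=1.02k_1^2\operatorname{sinc}^2(k_1/2)$, it suffices to prove

$$1.02\operatorname{sinc}^2\frac{k_1}2+2\sum_{m\ge2}\chi(m|k_2|)\operatorname{sinc}^2\frac{mk_1}2\ge\frac{1.15}{p}.$$

If $p\ge\pi/2$, the first term is enough. Indeed, $2.04(1-\cos p')\ge1.15p'$ on $[\pi/2,\pi]$ by concavity, and we take $p'=\min(p,\pi)$.

If $p<\pi/2$, the first term exceeds $0.82$. For $a^2+z^2\le9$ we have $\operatorname{sinc}(a/2)\ge1-a^2/24\ge e^{-a^2/16}$. Also $(1+z)e^{-z}\ge4e^{-3}e^{(9-z^2)/8}$, by integrating $z/(1+z)\ge z/4$. So each term with $2\le m\le R=\lfloor3/p\rfloor$ contributes at least $8e^{-3}>0.398$. The total is at least $0.82+0.398(R-1)\ge0.39(R+1)>1.15/p$. ∎

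### B. Ground states

A ground state minimizes $E$ at fixed $P$. Equivalently, $\varphi=\phi/\sqrt P$ minimizes

$$F=\gamma_HT_1+\gamma_VT_2-W,\qquad \gamma_{H,V}=C_{H,V}/P,$$

on the unit sphere of $\ell^2$. The infimum $e$ is at most $0$, as spreading states show. The next lemma is a standard concentration-compactness argument [9,13].

**Lemma 2.** *If $\gamma_H,\gamma_V\ge0$ and $e<0$, every minimizing sequence has a subsequence that converges in $\ell^2$ after translations.*

*Proof.* Since $W\le C\max\rho$, a translated subsequence has a weak limit $\varphi$ with $p=\|\varphi\|^2>0$. The remainder $r_j$ tends to zero pointwise and $f$ is summable, so

$$F(\varphi_j)=F(\varphi)+F(r_j)+o(1).\tag{6}$$

Scaling gives $F(v)\ge\|v\|^4e$ for $\|v\|\le1$. Hence $e\ge[p^2+(1-p)^2]e$, which forces $p=1$. ∎

Thus ground states exist when $e<0$, and their set is orbitally stable [13]. Replacing $\phi$ by $|\phi|$ and using the stationary equation shows that they are strictly positive up to a phase.

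The functional $F$ depends continuously on $\gamma_{H,V}$, uniformly on the sphere. So if the parameters converge to a point with $e<0$, the centered ground states converge along a subsequence to a minimizer, and their $D_{\rm hor}$ and $D_{\rm vert}$ converge too.

### C. The Townes limit

Let $Q$ be the positive radial decaying solution of $-\Delta Q+Q=Q^3$ in $\mathbb R^2$, and let $N=\|Q\|_2^2=11.7009\ldots$ Then $\|\nabla Q\|_2^2=N$ and $\int Q^4=2N$. We use three known facts [14–16].

1. The sharp Gagliardo–Nirenberg inequality holds. After rescaling one coordinate, it reads
$$\int|u|^4\le\frac4N\|u\|_2^2\,\|\partial_1u\|_2\|\partial_2u\|_2.\tag{7}$$
The trial function $\operatorname{sech}X_1\operatorname{sech}X_2$ gives $N\le12$.
2. Suppose $\|u_j\|_2^2\to N$, $\limsup\|\nabla u_j\|_2^2\le s^2N$ and $\liminf\int|u_j|^4\ge2s^2N$, with $s>0$. Then a subsequence converges in $H^1$ to $sQ(sX)$, up to translations and phases.
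3. The operator $L_+=-\Delta+1-3Q^2:H^2\to L^2$ is invertible on functions even in each coordinate.

Define

$$\lambda=\sqrt{C_V/C_H},\qquad P_T=\frac{N\sqrt{C_HC_V}}{2g},\qquad \psi_{mn}=h\sqrt{\frac{C_H}{2g}}\;u(hm,hn/\lambda).$$

Norms of $u$ and brackets $\langle\cdot\rangle_{|u|^2}$ include the cell area $h^2/\lambda$. We identify $u$ with its band-limited interpolant, whose spectrum lies in $B_h=\{\xi:k=(h\xi_1,h\xi_2/\lambda)\in[-\pi,\pi]^2\}$.

Let $a_h=4h^{-2}(x+\lambda^2y)$, and let $\mathcal T$ be its quadratic form. Let $\mathcal K_h$ have the periodic symbol $1-G/g$. Then

$$P=P_T\frac{\|u\|^2}N,\qquad 2E=\frac{C_Hh^2P_T}{N}\,\mathcal E,\qquad \mathcal E=\mathcal T-\tfrac12\langle1-G/g\rangle_{|u|^2}.$$

Real solitons with $\mu=-C_Hh^2\omega/2$ satisfy, at the lattice points,

$$(a_h+\omega)u=u\,\mathcal K_hu^2.\tag{8}$$

Sampling a multiple of $Q$ and letting $h\to0$ shows that **$e<0$ whenever $P>P_T$**.

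In the following limits, $\lambda$ and $g$ converge to positive values.

**Lemma 3.** *Let $h\to0$, $\|u\|^2\to N$, $\mathcal T\to s^2N>0$ and $\limsup\mathcal E\le0$. Then a subsequence converges in $L^2$ to $sQ(sX)$, up to lattice translations and phases.*

*Proof.* The band-limited, bilinear ($\tilde u$) and piecewise constant interpolants differ by $O(h)$ in $L^2$, and $\|\nabla\tilde u\|^2\le\mathcal T$. The Cauchy–Schwarz inequality in Fourier space gives $\max|u|^2\le C\ln(1/h)$. Hence the lattice $L^4$ and $L^6$ norms are bounded and differ from those of $\tilde u$ by $o(1)$. Also

$$\langle x+y\rangle_{|u|^2}\le Ch^2\max|u|^2\,\mathcal T=O\big(h^2\ln(1/h)\big).\tag{9}$$

Since $|G|\le C\sqrt{x+y}$, we get $\langle G\rangle_{|u|^2}\to0$. Therefore $\liminf\int|\tilde u|^4\ge2s^2N$, and fact 2 applies to $\tilde u$. ∎

Functions in $H^{7/4}(\mathbb R^2)$ have $H^1$ traces on the axes, so the sums in (3) are Riemann sums. Consequently,

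$$\varepsilon=\frac{1-\lambda}{1+\lambda}+O\big(h+\|u-Q\|_{H^{7/4}}\big)\tag{10}$$

for $u$ near $Q$.

## III. Patterns of solitons

### A. The linear law

**Theorem 1.** *Let $-2<\sigma\le0$. There are constants $0<\kappa_1<\kappa_2$, depending only on $\sigma$, such that for all $P\ge C_H$:*

- *every ground state with $C_V\le\kappa_1P$ has $\varepsilon>0$;*
- *every ground state with $C_V\ge\kappa_2P$ has $\varepsilon<0$.*

*Proof. Weak vertical hopping.* Suppose that ground states with $\varepsilon\le0$ exist along a sequence with $\gamma_V\to0$ and $\gamma_H$ convergent in $[0,1]$. The limiting problem has $e<0$, because a single row of length $L$ can have $W\ge c/L$ and $T_1\le C/L^2$. By Lemma 2, it has a minimizer with $\varepsilon\le0$.

Move all the density of this minimizer vertically into one row. This does not increase $T_1$, by the triangle inequality. For $n\ne0$ we have

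$$f(m,n)>-2/|m|^3=f(m,0)\quad(m\ne0),\qquad f(0,n)>0\ge\sigma .$$

So the move strictly increases $W$ if two rows were occupied. The minimizer therefore occupies one row, and $D_{\rm vert}=1$.

It is not a single site. For $\gamma_H>0$, a single site does not solve the stationary equation. For $\gamma_H=0$, two equal horizontal neighbors give $W=1-\sigma/2$, which exceeds the single-site value $-\sigma$. Hence $D_{\rm hor}>1$, a contradiction.

*Strong vertical hopping.* Let $\gamma_V\ge1$, let $\varphi>0$ be a normalized ground state, and put $\rho_*=\max\varphi^2$. Since $F\le0$, we have $\gamma_VT_2\le W\le C\rho_*$. The chemical potential and the nonlinear potential of the normalized problem are also $O(\rho_*)$. Thus

$$\|(-\gamma_H\Delta_1-\gamma_V\Delta_2+\rho_*)\varphi\|_\infty\le C\rho_*^{3/2}.$$

The 1D lattice heat kernel $p_t$ is even and unimodal, so $\|\nabla p_t\|_1=2p_t(0)\le Ct^{-1/2}$. Write the resolvent as $\int_0^\infty e^{-\rho_*t}\,p_{\gamma_Ht}\otimes p_{\gamma_Vt}\,dt$. This gives

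$$\|\nabla_1\varphi\|_\infty\le C\rho_*/\sqrt{\gamma_H},\qquad\|\nabla_2\varphi\|_\infty\le C\rho_*/\sqrt{\gamma_V}.$$

So $\rho\ge\rho_*/4$ on at least $c\sqrt{\gamma_V/\rho_*}$ sites of the central column. The same holds on at least $c\max(1,\sqrt{\gamma_H/\rho_*})$ sites of the central row. The mass of any row is at most $\frac12\sum|\nabla_2\rho|\le\sqrt{T_2}$. It follows that

$$D_{\rm vert}\ge c\sqrt{\frac{\gamma_V}{\rho_*}},\qquad D_{\rm hor}\le\frac{C}{\gamma_V\rho_*\max(1,\sqrt{\gamma_H/\rho_*})},\qquad\frac{D_{\rm hor}}{D_{\rm vert}}\le\frac{C}{\gamma_V^{3/2}\sqrt{\max(\rho_*,\gamma_H)}}.$$

Now take a nonnegative smooth bump with a fixed large horizontal width and a large vertical width $L$. Since $g>0$ and $|G|\le C|k|$, it has $F\le2\gamma_H+C\gamma_V/L^2-c/L$. Choosing $L$ to be a large multiple of $\gamma_V$ gives

$$-C\rho_*\le e\le2\gamma_H-c/\gamma_V .$$

Hence $\max(\rho_*,\gamma_H)\ge c/\gamma_V$, and $D_{\rm hor}/D_{\rm vert}\le CP/C_V$. ∎

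Ground-state IPSs are thus confined to $\kappa_1<C_V/P<\kappa_2$ at arbitrarily large norms.

### B. The end of the ground-state family

To know that the change of shape actually occurs, we must follow the family to its end.

**Theorem 2.** *Let $0\le\sigma\le4$ and $\lambda_*:=2gP/(NC_H)>3$. Ground states exist if and only if*

$$C_V<C_V^{\max}=\lambda_*^2C_H=\frac{4g^2P^2}{N^2C_H}.$$

*As $C_V\uparrow C_V^{\max}$, they satisfy $\mu\to0$ and $\varepsilon\to(1-\lambda_*)/(1+\lambda_*)<-1/2$.*

For $\sigma=0$ the hypothesis holds when $P>3.886\,C_H$. At $C_H=1$ it covers the norms $P=4,5,6$ simulated in Ref. [7], and gives $C_V^{\max}\approx9.54$, $14.90$ and $21.46$.

The proof requires a lattice inequality with the continuum constant. We first prove two bounds on the density.

**Lemma 4.** *Let $\varphi\ge0$, $\|\varphi\|=1$, $\rho=\varphi^2$ and $\tau_j=\sqrt{T_j}$. Then*

$$\langle(1-x)(1-y)\rangle_\rho\le\frac4N\tau_1\tau_2,\tag{11}$$

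*and for every $k_1$,*

$$\int(1-y)|\hat\rho|^2\frac{dk_2}{2\pi}\le\frac{\tau_2}{\sqrt3},\qquad\int y\,|\hat\rho|^2\frac{dk_2}{2\pi}\le\frac{\tau_2}{\sqrt3}\min(1,\tau_2^2).\tag{12}$$

*Proof.* By density we may assume finite support.

*Proof of (11).* In 1D, let $R(X)=\sum_j\rho_jb(X-j)$, where $b$ is the centered quadratic B-spline. At $X=j-\frac12+t$, $0\le t\le1$, we have

$$R=(1-t)p_-+tp_+,\qquad R'=(1-t)(\rho_j-\rho_{j-1})+t(\rho_{j+1}-\rho_j),$$

$$p_-=(1-t)\tfrac{\rho_{j-1}+\rho_j}2+t\rho_j,\qquad p_+=t\tfrac{\rho_j+\rho_{j+1}}2+(1-t)\rho_j .$$

Use the convexity of $(p,q)\mapsto q^2/p$ and collect terms by bonds. A bond with values $\alpha,\alpha'$ and $z=(\alpha'-\alpha)/(\alpha'+\alpha)$ contributes to $\int R'^2/R$ at most

$$\frac{2(\alpha'-\alpha)^2}{\alpha+\alpha'}\int_0^1\frac{2(1-t)\,dt}{1-z^2t^2}\le\frac{2(\alpha'-\alpha)^2}{\alpha+\alpha'}\int_0^1\frac{2t\,dt}{\sqrt{1-z^2t^2}}=4(\sqrt{\alpha'}-\sqrt\alpha)^2.$$

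The inequality holds term by term in $z^2$, because $\binom{2l}{l}\ge4^l/(2l+1)$.

In 2D take $R=\sum\rho_{mn}b(X_1-m)b(X_2-n)$. Then $\int R=1$, and the same convexity gives $\|\partial_j\sqrt R\|_2^2\le T_j$. The transform of $b$ is $\operatorname{sinc}^3(k/2)$, and $\operatorname{sinc}^3z\ge\cos z$ on $[0,\pi/2]$. So $\int R^2\ge\langle(1-x)(1-y)\rangle_\rho$. Applying (7) to $\sqrt R$ proves (11).

*Proof of (12).* Put $M_n=\sum_m\rho_{mn}$, $\bar M_n=(M_n+M_{n+1})/2$ and $t_n=\sum_m(\varphi_{m,n+1}-\varphi_{mn})^2$. By Cauchy–Schwarz,

$$\Big(\sum_m|\rho_{m,n+1}-\rho_{mn}|\Big)^2\le4t_n\bar M_n.$$

By Parseval's identity in $n$, both integrals in (12) are at most $\sum\bar M_n^2$. The second is also at most $\sum t_n\bar M_n$.

Divide $[0,1]$ into consecutive intervals of lengths $\bar M_n$. Let $q$ run linearly from $M_n$ to $M_{n+1}$ on the $n$th interval. Then $q(0)=q(1)=0$, and $\int q'^2\le4t_n$ on that interval. Hence

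$$\sum\bar M_n^2=\int_0^1q=\int_0^1(\tfrac12-t)\,q'(t)\,dt\le\frac{\tau_2}{\sqrt3}.$$

With $M=\max q$, we also have

$$\sum t_n(M-\bar M_n)\ge\tfrac14\int(M-q)q'^2\ge\tfrac14\Big(\int\sqrt{M-q}\,|q'|\Big)^2\ge\tfrac49M^3 .$$

Therefore $\sum t_n\bar M_n\le M\tau_2^2-\frac49M^3\le\tau_2^3/\sqrt3$. ∎

**Lemma 5.** *If $0\le\sigma\le4$ and $\lambda\ge3$, every nonzero $\psi\in\ell^2$ satisfies*

$$W<\frac{2g}N\,P\,\Big(\frac{T_1}\lambda+\lambda T_2\Big).\tag{13}$$

*Proof.* We may take $\psi\ge0$ and $P=1$. Both sides are affine in $g$, so it suffices to treat $g=0.5$ and $g=4.52$. For $0\le\theta\le g$,

$$g-G=(g-\theta)(1-x)(1-y)+\Big\{(1-y)[\theta+(g-\theta)x]+gy-G\Big\}.$$

The first term is bounded by (11). We shall bound the bracket $\langle\{\cdots\}\rangle_\rho$ by $\Sigma\,\tau_2/\sqrt3$ in two ways.

For $0<\alpha\le\alpha'$, the substitution $\sin(k_1/2)=v\sqrt{\alpha/\alpha'}$ gives

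$$I(\alpha,\alpha'):=\int_{-\pi}^{\pi}(\alpha-\alpha'x)_+\frac{dk_1}{2\pi}\le\frac{\alpha^{3/2}}{2\sqrt{\alpha'}}.$$

Put $B=I(g+0.6,\,5.8)$. Equations (4) and (12) give the first bound,

$$\Sigma_1=I(\theta,\,8.6-g+\theta)+B\min(1,\tau_2^2).$$

By (5), the braces are also at most

$$1.15(1-y)\big(\kappa-k_1^2/|k|\big)+y(g+0.6-5.8x),\qquad\kappa=\theta/1.15 .$$

Use $1/|k|\ge\frac32t-\frac12t^3|k|^2$, with $t=1/\kappa$ for $|k_1|\le\kappa$ and $t=\kappa/k_1^2$ otherwise. This yields

$$\kappa-\frac{k_1^2}{|k|}\le\begin{cases}\kappa-\dfrac{3k_1^2}{2\kappa}+\dfrac{k_1^4}{2\kappa^3}+\dfrac{k_1^2}{2\kappa^3}\,k_2^2,&|k_1|\le\kappa,\\[2mm]\dfrac{\kappa^3}{2k_1^4}\,k_2^2,&|k_1|>\kappa.\end{cases}$$

The part without $k_2$ is nonnegative, and its integral over $k_1>0$ is $0.6\kappa^2$. The coefficient of $k_2^2$ has integral $1/3$. Since $(1-y)k_2^2\le4y$, Eq. (12) gives the second bound,

$$\Sigma_2=0.167\,\theta^2+(B+0.49)\,\tau_2^2 .$$

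Put $\ell=\lambda\tau_2>0$, so that $\tau_2\le\ell/3$. We have

$$2(g-\theta)\tau_1\tau_2\le\frac{g\tau_1^2}\lambda+\frac{(g-\theta)^2}{g}\lambda\tau_2^2,\qquad\frac{2\sqrt3}N>0.288 .$$

So (13) follows if, for some $\theta$, one of the two bounds satisfies

$$\Sigma<0.288\,\ell\,\theta\,(2-\theta/g).\tag{14}$$

Here $B\le2.41$ for $g=4.52$, and $B\le0.24$ for $g=0.5$. The following choices work.

| $g$ | Range | $\theta$ | Upper bound on $\Sigma$ | Lower bound on the right side of (14) |
|---|---|---|---|---|
| 4.52 | $\ell\le5/4$ | $\ell$ | $\Sigma_2\le0.490\ell^2$ | $0.496\ell^2$ |
| 4.52 | $\ell\ge5/4$ | $3$ | $\Sigma_1\le0.977+2.41\min(1,\ell^2/9)$ | $1.154\ell$ |
| 0.5 | $\ell\le5/4$ | $0.4\ell$ | $\Sigma_2\le0.108\ell^2$ | $0.115\ell^2$ |
| 0.5 | $\ell\ge5/4$ | $0.5$ | $\Sigma_1\le0.061+0.24\min(1,\ell^2/9)$ | $0.144\ell$ |

In the second and fourth rows, convexity reduces the check to $\ell=5/4$ and $\ell=3$. ∎

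*Proof of Theorem 2.* If $C_V<C_V^{\max}$, then $P>P_T$, so ground states exist. If $C_V\ge C_V^{\max}$, then $\lambda>3$ and $P\le P_T$. By (13), every nonzero state of norm at most $P$ then has $E>0$. The infimum $0$ is therefore not attained.

Let $C_V\uparrow C_V^{\max}$. We claim that $\max\rho\to0$. Otherwise the centered ground states would have a nonzero weak limit. In (6), taken at $C_V^{\max}$, this limit has positive energy and the remainder has nonnegative energy. This contradicts $E<0$ along the sequence.

Hence $W$, $T_1$, $T_2$ and $\mu$ tend to zero. Choose $h$ so that $\mathcal T=\|u\|^2$. Then $h\to0$, and Lemma 3 gives $u\to Q$ in $L^2$ after translations.

In (8), $\omega$ is bounded, as one sees by testing with $u$. The right side has lattice $L^2$ norm at most $C\|u\|_6^3$. So $u$ is bounded in $H^2$, and it converges in $H^{7/4}$ and uniformly. Its maxima therefore approach the origin, and (10) gives the limit of $\varepsilon$. ∎

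### C. The balance point

**Theorem 3.** *Let $\sigma=0$ and $P>3.886\,C_H$. There is a value $C_V^*<C_V^{\max}$, with $\kappa_1P<C_V^*<\kappa_2P$, at which either some ground state is an IPS or both signs of $\varepsilon$ occur among the ground states.*

*Proof.* Let $I_\pm$ be the set of $C_V\in(0,C_V^{\max})$ for which some centered ground state has $\pm\varepsilon\ge0$. These sets cover the interval, and they are relatively closed by Lemma 2. Theorem 1 shows that $I_+$ is nonempty, and Theorem 2 shows that $I_-$ is nonempty. By connectedness they intersect. Theorem 1 locates every common point. ∎

## IV. Isotropy-pattern solitons

We now construct exact IPSs. Let $\mathcal D$ be the Fourier multiplier $2\pi\xi_1^2/|\xi|$, and put

$$\mathcal G=\int Q^2\,\mathcal DQ^2>0,\qquad\nu=\frac{3\mathcal G}{4g}.$$

**Theorem 4.** *Fix $C_H$ and $\sigma<g_0$.*

*(a) For every sufficiently small $h>0$ there is a value $C_V=C_H(1+O(h))$ at which Eq. (1) has a positive on-site soliton $\phi$, even in $m$ and in $n$, with*

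$$\varepsilon=0,\qquad\mu=-\frac{C_Hh^2}2,\qquad P=P_T\Big(1+\frac{\nu h}N+o(h)\Big).$$

*(b) One may instead prescribe any norm $P>0$ and adjust the contact strength. Such an IPS then exists at $\sigma=g_0-NC_H/(2P)+O(h)$.*

*(c) For every $\delta>0$ and all sufficiently small $h$, each solution with $\|\psi(0)-\phi\|\le h^2$ satisfies*

$$\sup_{t\in\mathbb R}\ \inf_{\vartheta\in\mathbb R,\ \mathbf r\in\mathbb Z^2}\|\psi(t)-e^{i\vartheta}\phi(\cdot-\mathbf r)\|<\delta .$$

The construction follows the continuum-bifurcation approach of Refs. [11,12]. In (c), the dipolar term selects one width in the Townes family, much as a trap does in Ref. [17].

*Proof. Construction.* Let $\lambda$ and $g$ range over compact subsets of $(0,\infty)$. Let $\Pi_hv$ be the band-limited function with the same lattice values as $v$. The aliasing formula and Cauchy–Schwarz give $\|\Pi_hv-v\|_{L^2}\le Ch^2\|v\|_{H^2}$.

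Put $A_h=1_{B_h}(1+a_h)^{-1}$. It is uniformly bounded from $L^2$ to $H^2$, and its symbol differs from $(1+|\xi|^2)^{-1}$ by $O(h^2)$. Thus

$$\|A_h\Pi_h-(1-\Delta)^{-1}\|_{H^2\to H^2}\le Ch^2 .$$

Any zero of $\Phi_h(u)=u-A_h\Pi_h[u\,\mathcal K_hu^2]$ solves (8) with $\omega=1$. We work with real $H^2$ functions that are even in each coordinate. On bounded sets, in the $C^1$ norm,

$$\Phi_h(u)=u-(1-\Delta)^{-1}u^3+g^{-1}(1-\Delta)^{-1}[u\,Gu^2]+O(h^2).\tag{15}$$

Here $G$ acts as a multiplier, and the term containing it is $O(h)$ by Lemma 1. Fact 3 and the contraction principle give a unique zero $u_h=Q+O(h)$ near $Q$. It depends continuously on $\lambda$ and $g$.

This solution is positive. Indeed, $\mathcal K_hu_h^2=Q^2+o(1)$ uniformly, and $Q=O(h)$ wherever $u_h<0$. A negative lattice minimum would then contradict (8). A zero at one site would force zeros at its neighbors.

*Isotropy.* By (10), $\varepsilon=(1-\lambda)/(1+\lambda)+O(h)$ uniformly. So $\varepsilon$ changes sign between $\lambda=1-c_1h$ and $\lambda=1+c_1h$ for a large constant $c_1$. It therefore vanishes at some $\lambda=1+O(h)$.

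For (b), put $g_*=NC_H/(2P)$. The norm of the solution is $P\lambda(g_*/g)(1+O(h))$. Consider the rectangle $|\lambda-1|\le c_1h$, $|g/g_*-1|\le c_2h$, with $c_2$ large compared with $c_1$. The function $\varepsilon$ has opposite signs on one pair of opposite sides, and the norm minus $P$ has opposite signs on the other pair. The Poincaré–Miranda theorem gives a common zero.

*Norm and energy.* Since $\lambda\to1$, Eq. (15) and Lemma 1 give

$$u_h=Q+hu_1+o(h),\qquad L_+u_1=-g^{-1}Q\,\mathcal DQ^2 .$$

The function $Z=Q+X\cdot\nabla Q$ satisfies $L_+Z=-2Q$. Under $Q\mapsto sQ(sX)$, the integral $\mathcal G$ scales as $s^3$, so $4\int QZ\,\mathcal DQ^2=3\mathcal G$. Hence $2\int Qu_1=g^{-1}\int QZ\,\mathcal DQ^2=\nu$.

The functional $\int(|\nabla u|^2-u^4/2)$ vanishes at $Q$ and has gradient $-2Q$ there. Its discretization error at $u_h$ is $O(h^2)$. Therefore

$$\|u_h\|^2=N+\nu h+o(h),\qquad\mathcal E(u_h)=-\nu h+\frac{\mathcal Gh}{2g}+o(h)=-\frac{\nu h}3+o(h).\tag{16}$$

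This completes (a) and (b).

*Stability.* Let $d(t)$ be the infimum in (c) plus $|\mathcal T(t)-N|$. It is continuous in $t$, and $d(0)\to0$ as $h\to0$. Suppose that (c) fails for some $\delta<N/2$. Then, along a sequence $h\to0$, there are times at which $d=\delta$. Let $v$ be the rescaled solution at such a time.

The functional $E-\mu P$ is stationary at $\phi$ and has a bounded second derivative on bounded subsets of $\ell^2$. So the initial perturbation changes $P$ by $O(h^2)$ and $E$ by $O(h^4)$. By conservation, $v$ also satisfies (16).

Pass to a subsequence with $\mathcal T\to s^2N>0$. By Lemma 3, $v\to sQ(sX)$ up to symmetries. Equations (9) and (11) give

$$\mathcal E(v)\ge\mathcal T\Big(1-\frac{\|v\|^2}N\Big)+\frac1{2g}\langle G+0.6y\rangle_{|v|^2}-o(h).$$

The weight $G+0.6y$ is nonnegative by (4). The lattice Fourier transform of $|v|^2$ converges pointwise to the transform of $s^2Q^2(sX)$. Dividing by $h$ and applying Fatou's lemma gives

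$$-\frac\nu3\ge-\nu s^2+\frac23\nu s^3,\qquad\text{that is,}\qquad(s-1)^2(2s+1)\le0 .$$

Thus $s=1$ and $d\to0$, a contradiction. ∎

For $C_H=1$ and $\sigma=0$, this IPS family starts exactly at

$$C_V=1,\qquad P=\frac{N}{4\zeta(3/2)\beta(3/2)}=1.2953\ldots$$

The first fit of Ref. [7], extrapolated to this norm, gives $C_V\approx0.946$. For $P=5$, the family starts at $C_V=1$ and $\sigma\approx3.347$, where the second fit gives $C_V\approx0.857$. So neither empirical line is exact at the onset of the family.

## V. Influence of the contact nonlinearity

The restriction $\sigma>-2$ in Theorem 1 marks a real change of behavior. Below this value there are ground-state IPSs for which $C_V$ stays bounded as the norm grows.

**Theorem 5.** *Fix $C_H$ and $\sigma<-2$. For every sufficiently large $P$ there is a value*

$$C_V=\frac{|\sigma|+1}{|\sigma|-2}\,C_H+O(1/P)$$

*at which the ground state is unique up to phase and translation, is orbitally stable, and is an exact IPS.*

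*Proof.* We continue from the uncoupled limit, as in Ref. [18]. Since $-f\le2<|\sigma|$, single sites are the only minimizers at $\gamma_H=\gamma_V=0$.

Linearize the normalized stationary equation at such a state. At every other site $\mathbf r$, the linearization is multiplication by $f(\mathbf r)-\sigma\ge|\sigma|-2>0$. At the origin, the norm constraint fixes the amplitude and the equation fixes the chemical potential. The implicit function theorem gives a locally unique smooth real branch. By Lemma 2, every centered positive ground state lies on this branch when $\gamma=\gamma_H+\gamma_V$ is small.

On the branch,

$$\varphi_{\pm1,0}=\frac{\gamma_H}{2(|\sigma|-2)}+O(\gamma^2),\qquad\varphi_{0,\pm1}=\frac{\gamma_V}{2(|\sigma|+1)}+O(\gamma^2).$$

The part of $\varphi$ outside these sites and the origin is $O(\gamma^2)$ in $\ell^2$. Hence

$$D_{\rm hor}-D_{\rm vert}=\frac{\gamma_H^2}{(|\sigma|-2)^2}-\frac{\gamma_V^2}{(|\sigma|+1)^2}+O(\gamma^3).$$

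This continuous function of $C_V$ changes sign within $O(1/P)$ of the stated value. Orbital stability follows from Lemma 2 and uniqueness. ∎

## VI. Conclusion

We have proved that the balance between hopping anisotropy and dipolar anisotropy produces exactly isotropic lattice solitons. Wide IPSs exist for every $\sigma<g_0$, and at every norm for a suitable $\sigma$. Narrow ground-state IPSs exist at all large norms when $\sigma<-2$. Without contact interaction, and for all $P>3.886\,C_H$, the ground state changes shape at a value of $C_V$ proportional to $P$ up to constants, and the end point of the family is known exactly.

Several questions remain open. At $\sigma=0$ and large norms, Theorem 3 does not exclude a jump of the ground state across $\varepsilon=0$. The constants $\kappa_{1,2}$ are not explicit, so the fitted slope $0.548$ is not derived. Theorem 4(c) bounds the deviation by a quantity that vanishes as $h\to0$, which is weaker than Lyapunov stability at fixed $h$. The motion, collisions and rotation simulated in Ref. [7] are not treated. Extending Lemma 5 from $\lambda\ge3$ to $\lambda\ge1$ at $\sigma=0$ would carry Theorem 3 down to the onset of the IPS family.
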